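\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{pb}{Problem}
\newtheorem*{ta}{Theorem A}
\newtheorem*{tb}{Theorem B}
\newtheorem*{tc}{Theorem C}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\p}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\ff}{\mathfrak f}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Gonality and the Waring number of apolar hypercubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general pencil of holomorphic forms on a canonical curve of genus $g$
determines a cubic in $g-2$ variables. We compute the Waring number of this
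cubic for every tetragonal curve. For every pentagonal curve it is at most
$2g-6$, with equality for the general one. For the general curve of any higher
gonality it lies between $2g-6$ and $2g-4$.
\end{abstract}
\maketitle

\section{Introduction}

Let $C\subset\p^{g-1}$ be a smooth complex canonical curve of genus $g\ge5$,
with canonical ring $R=\bigoplus_i H^0(\omega_C^{\otimes i})$. If
$P=\gen{\eta_1,\eta_2}\subset R_1$ is a general pencil, then $R/PR$ is Artinian
Gorenstein with Hilbert function $(1,g-2,g-2,1)$. It is therefore the apolar
ring of a cubic $F_P$ in $g-2$ variables. We write $\ap(C)$ for the
\emph{Waring number} of $F_P$, the least number of cubes of linear forms whose
sum is $F_P$.

Iliev and Ranestad \cite{IR} proved that $\ap(C)\le 2g-4$ for a general curve.
De Poi and Zucconi \cite{DZ} related $\ap(C)$ to the gonality. They showed that
$\ap(C)=g-2$ exactly for trigonal curves and plane quintics, and that
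$\ap(C)\le\lceil(3g-7)/2\rceil$ for tetragonal curves, with sharpness in low
genus. They left open the extension to higher gonality, and posed the case of the
general $k$-gonal curve as their Problem~1. Curves with $\ap(C)=g-1$ were later
classified in \cite{BCN}. The related question of the surfaces of low degree
through $C$ is studied in \cite{CH} and \cite{Ca}.

We first replace the tetragonal bound by a formula. Recall that a tetragonal
curve has Schreyer invariants $b_1\ge b_2$, with $b_1+b_2=g-5$.

\begin{ta}
If $C$ has gonality $4$, then
\[
\ap(C)=g-1+b_2\le\lfloor(3g-7)/2\rfloor,
\]
and $\ap(C)$ is also the border rank of $F_P$. Equality holds for the general
tetragonal curve of every genus $g\ge5$.
\end{ta}

Our main result is the sharp bound in the next gonality. We say that $C$ has an
\emph{irrational pencil} if it is a cover of degree $\ge2$ of a curve of positive
genus.

\begin{tb}
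If $C$ has gonality $5$, then $\ap(C)\le 2g-6$. Equality holds for the general
pentagonal curve of every genus $g\ge7$. For any pentagonal curve without
irrational pencils, $\ap(C)$ is the least degree of an integral surface
containing $C$.
\end{tb}

Beyond gonality five the Waring number of the general curve can grow by at most
two.

\begin{tc}
Let $C$ be a general $k$-gonal curve of genus $g$, with $6\le k\le (g+3)/2$. Then
\[
2g-6\le\ap(C)\le 2g-4 .
\]
If $g\ge10$, no integral surface of degree $\le2g-5$ contains $C$.
\end{tc}

Thus the problem of \cite{DZ} is solved exactly for $k=4,5$, and up to an error
of two for all other $k$, with no restriction on the genus.

Most of the work goes into the lower bound $2g-6$. From a sum of at most $2g-7$
cubes, whose linear forms may be in any position, we build a surface of small
degree through $C$ (Section~\ref{s:lift}). The surface is the joint spectrum of
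commuting operators obtained by moving the pencil $P$. The use of commuting
slices of a tensor goes back to Strassen \cite{St}; see also \cite{Ko}. A count of
moduli (Section~\ref{s:pent}) then shows that a general curve of gonality $\ge5$
lies on no such surface.

The construction does not apply to sums of $2g-6$ or $2g-5$ cubes, and we have
not closed the gap in Theorem~C. Its last assertion suggests a positive answer to
the following.

\begin{pb}
Is $\ap(C)=2g-4$ for the general $k$-gonal curve whenever $k\ge6$ and $g\ge10$?
\end{pb}

\section{Apolarity and hypercubics}

Throughout, $n=g-2$, and $V$ is a complement of $P$ in $R_1$.

\subsection{The cubic as a residue}
For any base point free pencil $P=\gen{\eta_1,\eta_2}$ put
\begin{equation}\label{res}
F_P(h)=\sum_{\eta_1(z)=0}\Res_z\frac{h}{\eta_1\eta_2},\qquad h\in R_3 .
\end{equation}
This functional is nonzero, and it kills $PR_2$ by the residue theorem. So it is
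the socle functional of $R/PR$, and it pairs $R_1/P$ perfectly with $R_2/PR_1$.
Here $\dim PR_1=2g-1$. Writing $F_P$ as a sum of $r$ cubes means finding $r$
vectors $p\in V^*$ such that $F_P(xyz)=\sum_px(p)y(p)z(p)$ for $x,y,z\in V$. By
the Apolarity Lemma, this is possible if the ideal of $r$ distinct points is
contained in the apolar ideal of $F_P$.

The bound of \cite{IR} holds for every curve, by a variant of their projection
argument.

\begin{lem}\label{l:IR}
$\ap(C)\le2g-4$.
\end{lem}
\begin{proof}
By \eqref{res}, $F_P$ is the sum of the cubes of $2g-2$ vectors $z_i\in R_1^*$
representing the zeros of $\eta_1$. Choose a cube root of unity $\epsilon$ such
that $o=z_1+\epsilon z_2$ does not kill $\eta_2$, and take $V\subset\ker o$. On
$V$ the first two cubes cancel.
\end{proof}

\subsection{Castelnuovo's bounds}
Let $D\subset\p^m$ be an integral nondegenerate curve of degree $d$. Its general
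hyperplane section imposes at least $\min(d,2m-1)$ conditions on quadrics, and if
$d\le 2m-1$ its arithmetic genus is at most $d-m$; see \cite[Ch.~3]{Ha}. Cutting
twice, the Hilbert function of an integral nondegenerate surface
$S\subset\p^{n+1}$ satisfies
\begin{equation}\label{cast}
h_S(2)\ge 2n+3+\min(\deg S,\,2n-1).
\end{equation}

\section{Tetragonal curves}

By \cite[\S\S4, 6]{Sch}, a curve of gonality $4$ lies in a $\p^2$-bundle
$\p(\EE)$ over $\p^1$. The bundle $\EE$ is globally generated of degree $n-1$,
and $H^0(\EE)=R_1$. Let $H$ and $\ff$ be the tautological class and the class of a
fibre. Then $C$ is the complete intersection of two surfaces
$Y_i\in|2H-b_i\ff|$, where $b_1\ge b_2\ge-1$ and $b_1+b_2=n-3$.

We will see that $F_P$ is a Hankel tensor. Ranks of such tensors are studied in
\cite{NY} and \cite{Li}, and the lower bound below uses Strassen's flattening.

\begin{proof}[Proof of Theorem A]
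The general pencil $P$ gives an exact sequence
$0\to\OO^2\to\EE\to\OO(n-1)\to0$. Hence
$H^0(iH)/P\cdot H^0((i-1)H)=H^0(\OO(i(n-1)))$. So $V$ is the space of binary forms
of degree $n-1$, and $F_P$ is a nonzero functional $\varphi$ on the binary forms of
degree $3n-3$.

The equation of $Y_i$ reduces to a binary form $h_i$ of degree $2n-2-b_i$. Since
$H^0(\EE(b_i))\to H^0(\OO(n-1+b_i))$ is onto, $\varphi$ kills the multiples of
$h_i$. The two forms are coprime because $P$ has no base point on $C$, and their
degrees add up to $3n-1$. Therefore $(h_1,h_2)$ is the apolar ideal of $\varphi$.
Put $e=\deg h_1=g-1+b_2$.

Every component of $Y_1$ meets $Y_2$, hence $C$, and $Y_1$ is smooth along $C$.
So $Y_1$ is reduced, and $h_1$ has distinct roots by Bertini's theorem. Then
$\varphi$ is a combination of the evaluations at these roots, and $\ap(C)\le e$.

For the lower bound write $n-1=d_1+d_2$ with $|d_1-d_2|\le1$, and let
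$W=\gen{s^{n-1},s^{d_1}t^{d_2},t^{n-1}}\subset V$. Identify $\bigwedge^2W^*$ with
$W$, and consider on $W^*\otimes V$ the skew form
\[
(\alpha\otimes x,\ \alpha'\otimes y)\longmapsto F_P((\alpha\wedge\alpha')xy).
\]
It depends linearly on the cubic and has rank $\le2$ for a cube. The sequence
\[
0\to\OO\to W^*\otimes\OO(n-1)\to\OO(n-1+d_1)\oplus\OO(n-1+d_2)\to0
\]
is exact on global sections, and the form is the pull-back of
$\varphi\circ\det$. Its rank is thus twice the middle value of the Hilbert
function of $\CC[s,t]/(h_1,h_2)$, that is, $2e$. So the border rank is at least
$e$.

Finally take $\EE$ balanced and $b_1-b_2\le1$. Then
$b_1\le2\lfloor(g-3)/3\rfloor$, so both systems $|2H-b_i\ff|$ are base point free,
and general members meet in a smooth canonical curve. By semicontinuity and the
irreducibility of the Hurwitz space, the general tetragonal curve has
$b_2=\lfloor(g-5)/2\rfloor$.
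\end{proof}

\section{The pentagonal case}\label{s:pent}

\subsection{Surfaces of low degree}
Let $S\subset\p^{g-1}$ be an integral surface containing $C$. Let
$\hat W\subset R_1$ be a subspace which has no base point on $C$ and maps $S$
birationally. Choose a resolution $\tilde S\to S$ on which the moving part $H'$ of
$\hat W$ is base point free, and which is an isomorphism over the smooth points
outside the base locus. Write the hyperplane class as $H=H'+E$, and $K$ for the
canonical class. The general member $D$ of the moving part is smooth and
irreducible. Put
\[
d=H\cdot H',\qquad \tau=E\cdot H'\ge0,\qquad \pi=g(D).
\]

\begin{lem}\label{l:surf}
Suppose that $d+\tau\le2n-1$.
\begin{enumerate}
\item We have $\pi\le d-n$, and $S$ is smooth at the general point of $C$. So we
may regard $C$ as a curve on $\tilde S$, disjoint from $E$.
\item If $C$ has no irrational pencil, then $S$ is rational.
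\item If $S$ is rational, then $\pi\ge d-\tau-n$. If moreover $d+\tau\le2n-2$, then
$\deg S\le d+\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The image of $D$ in $\p^{g-1}$ has degree $d$. It contains the $2g-2$ points of
a hyperplane section of $C$, so it spans a $\p^n$. Its arithmetic genus is then at
most $d-n<2g-2$, so it is smooth at one of these points. Near this point it is a
hyperplane section of $S$, which is reduced by Bertini's theorem. Hence $S$ is
smooth there.

(2) We have $K\cdot H'=2\pi-2-(d-\tau)\le d+\tau-2n-2<0$. So $\tilde S$ is
birationally ruled over a curve of genus $q\le\pi<g$. If $q>0$, then $C$ covers
this curve with degree $\ge2$.

(3) For $i=\pm1$, the divisor $H+iE$ restricts to $\omega_C$, and
$(H+iE-C)\cdot H'\le d+\tau-(2n+2)<0$. Hence $h^0(H+iE)\le g$. As $\tilde S$ is
regular, $h^0(D,H')\le n+1$, and Riemann--Roch gives $\pi\ge d-\tau-n$. Since $2H$
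is nonspecial on $D$,
\[
h_S(2)\le h^0(H+E)+h^0(D,2H)\le g+2d+1-\pi\le 2n+3+d+\tau .
\]
Now apply \eqref{cast}.
\end{proof}

\begin{lem}\label{l:adj}
Let $C$ lie on a rational surface $S$ of degree $d\le2g-5$. Then $\ap(C)\le d$. On
the minimal resolution of $S$ we have $H\sim K+C$ and $\pi=d-n$.
\end{lem}
\begin{proof}
Lemma~\ref{l:surf} with $\hat W=R_1$ gives $\pi=d-n$, so $d\ge2\pi+1$. Hence $H|_D$
is nonspecial, and it embeds $D$ as a projectively normal curve in the hyperplane
$\eta_1=0$. The $d$ points cut on $D$ by $\eta_2$ have ideal $I_D+(\eta_2)$. This is
contained in the apolar ideal $I_C+(\eta_1,\eta_2)$, so $\ap(C)\le d$.

We also get $H^1(\tilde S,H)=0$, that is, $H^1(K-H)=0$. So the section $1$ of
$\OO_C(K+C-H)=\OO_C$ lifts, and $K+C-H\sim E_0$ with $E_0$ effective and disjoint
from $C$. Now $H\cdot E_0=(2\pi-2-d)+(2n+2)-d=0$. Thus $E_0$ is exceptional, and
$K\cdot E_0\ge0$ by minimality. But $K\cdot E_0=E_0^2$, which forces $E_0=0$.
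\end{proof}

\subsection{The upper bound}
We use the following case of \cite[Theorem~1.2]{La}. Let $f\colon C\to\p^1$ be a
general cover of degree $k$ and genus $g$. Then every bundle $\mathcal G$ of rank
$k$ on $\p^1$ with $h^1(\mathcal End\,\mathcal G)\le g$ is isomorphic to $f_*L$ for
some line bundle $L$.

\begin{prop}\label{p:up}
Every curve of gonality $5$ lies on a rational surface of degree $\le2g-6$. In
particular $\ap(C)\le2g-6$.
\end{prop}
\begin{proof}
Here $g\ge7$. Let $\varepsilon\in\{0,1\}$ have the parity of $g$, and let
$\mathcal Q$ be the balanced bundle of rank $3$ with
$h^1(\mathcal Q)=(g-3\varepsilon)/2$. For
$\mathcal G=\OO(\varepsilon)\oplus\OO\oplus\mathcal Q$ we have
$h^1(\mathcal End\,\mathcal G)=h^1(\mathcal Q)+h^1(\mathcal Q(-\varepsilon))=g$. So
a general cover $f$ of degree $5$ carries a line bundle $L$ and a rank $2$ subsheaf
$\EE\subset f_*L$ with
\[
\deg L=(g+2+5\varepsilon)/2,\qquad \deg\EE=\varepsilon .
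\]
The Hurwitz space is irreducible, and the relative Picard and Quot schemes are
proper. Hence such a pair $(L,\EE)$ exists for every cover of degree $5$.

The map $f^*\EE\to L$ defines a morphism $C\to\p(\EE)$ over $\p^1$. Its image
$\bar C$ is not a section, because $\EE\to f_*L$ is injective. As $5$ is prime,
$C\to\bar C$ is birational. If $\xi$ is the tautological class, then
$\bar C\sim5\xi+b\ff$ with $5\varepsilon+b\le\deg L$, that is,
$b\le b_0:=(g+2-5\varepsilon)/2$. Therefore
\[
h^0(2K_{\p(\EE)}+\bar C)\le h^0(\EE(c)),\qquad c=b_0+2\varepsilon-4 .
\]
Let $e$ be the degree of the smaller summand of $\EE$. Intersecting $\bar C$ with a
minimal section gives $5e+b\ge0$, so $e+c\ge\frac45b_0+2\varepsilon-4>-1$. Hence
$h^0(\EE(c))=\chi(\EE(c))=g-4$.

Blow up $\p(\EE)$ to a surface $X$ on which the strict transform $C$ is smooth. Then
$H^0(K_X+C)=R_1$. The image $S$ of $X$ under $|K_X+C|$ contains the canonical
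curve and is unirational, so it is a rational surface. Moreover
\[
h_S(2)\le h^0(2K_X+C)+h^0(\omega_C^{\otimes2})\le(g-4)+(3g-3)=4n+1 .
\]
By \eqref{cast}, $\deg S\le2n-2$. Lemma~\ref{l:adj} gives the last assertion.
\end{proof}

\begin{rmk}
The tetragonal bound has no converse. A smooth curve of type $(5,e)$ on
$\p^1\times\p^1$ with $e\ge5$ has genus $4e-4$, and it has gonality $5$ by the
Castelnuovo--Severi inequality. Lemma~\ref{l:adj} gives
$\ap(C)\le6(e-2)=\frac32g-6$.
\end{rmk}

\subsection{A count of moduli}

\begin{prop}\label{p:mod}
Let $\mathcal S\subset\mathcal M_g$ be irreducible. Suppose that its general
member has gonality $\ge5$ and lies on a rational surface of degree $d\le2g-5$.
Then $\dim\mathcal S\le d+11$, and the inequality is strict if $d\le g$.
\end{prop}
\begin{proof}
We work on the minimal resolution $\tilde S$. By Lemma~\ref{l:adj}, $H\sim K+C$
and $\pi=d-n\le n-1$. Put $A=K+H=2K+C$, so that $h^0(A)=\pi$. If $\pi=0$, the
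surface has minimal degree and $C$ has gonality $\le4$. So $A$ is effective. It is
nef, since a curve meeting it negatively would be a $(-1)$-curve contracted by $H$.

Suppose $A^2=0$. If $A\ne0$, then $|A|$ is composed with a pencil of rational
curves $\ff$ with $\ff^2=A\cdot\ff=0$. Then $C\cdot\ff=4$, which is excluded. If
$A=0$, any ruling gives the same contradiction, so $\tilde S=\p^2$ and $C$ is a
plane sextic. Plane sextics have $19=d+10$ moduli.

We may thus assume that $A$ is nef and big. Put $j=h^0(K+A)$. Riemann--Roch,
Kawamata--Viehweg vanishing and $d=(A-K)^2$ give
\[
A^2=\pi+j-2,\qquad K\cdot A=j-\pi,\qquad K^2=n-2\pi+j+2\ge j-\pi+3 .
\]
Contract $(-1)$-curves orthogonal to $A$ as long as possible. We obtain a surface
$Y$ and a birational map $\phi\colon C\to C_Y\subset Y$, and $A$ is the pull-back of
$A_Y=2K_Y+C_Y$. We claim that
\begin{equation}\label{kappa}
K_Y\cdot C_Y=j-\pi-2K_Y^2\le j-6 .
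\end{equation}
If $K_Y+A_Y$ is nef, its square is nonnegative, so $K_Y^2\ge\pi-3j+2$. Adding three
times the inequality $K_Y^2\ge j-\pi+3$ gives $4K_Y^2\ge11-2\pi$, which implies
\eqref{kappa}. If it is not nef, it is negative on a $K_Y$-negative extremal ray.
This ray is not spanned by a $(-1)$-curve, so $Y$ is $\p^2$ or a Hirzebruch
surface. Then $K_Y^2\ge8$, and \eqref{kappa} holds again. Consequently
\[
h:=h^0(C,\phi^*K_Y)\le\max(0,j-5).
\]

The pairs $(Y,C_Y)$ form countably many families, one of which dominates
$\mathcal S$. In it $Y$ has at most $h^1(T_Y)$ moduli. On a fixed $Y$, a family of
integral curves of geometric genus $g$ has dimension at most
$h^0(\omega_C\otimes\phi^*K_Y^{-1})$, computed at its general member
\cite[\S3B]{HM}. The bound on $h$ applies to this member, since it uses only the
degree. The automorphism group of $Y$ acts on these curves with finite
stabilisers. Indeed, a vector field tangent to $C_Y$ vanishes on $C_Y$, hence on the
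general fibre of a ruling, or on the general line if $Y=\p^2$. Since
$h^1(T_Y)-h^0(T_Y)=10-2K_Y^2$, we get
\[
\dim\mathcal S\le(10-2K_Y^2)+(g-1-K_Y\cdot C_Y+h)=d+11-j+h\le d+11 .
\]
Equality requires $j=0$. In that case $\pi=A^2+2\ge3$, so $d\ge g+1$.
\end{proof}

\section{Lower bounds and higher gonality}\label{s:lift}

The main step is the following.

\begin{prop}\label{p:lift}
If $C$ has no irrational pencil and $r=\ap(C)\le2g-7$, then $C$ lies on a rational
surface of degree at most $r$.
\end{prop}

\subsection{Sorting the cubes}
Write $F_P=\sum_{p\in\Gamma_0}p^3$ with $\Gamma_0\subset V^*$ and
$|\Gamma_0|=r\le2n-3$. Among the subsets $\Sigma\subset\Gamma_0$ which maximise
$|\Sigma|-2\dim\gen\Sigma$, choose a maximal one; it may be empty. Put
\[
\rho=\dim\gen\Sigma,\qquad W=\Sigma^\perp\subset V,\qquad m=n-\rho,\qquad
\Gamma=\Gamma_0\setminus\Sigma .
\]
Since $|\Sigma|\ge2\rho$, we have
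\begin{equation}\label{count}
|\Gamma|+2\rho\le r,\qquad |\Gamma|\le2m-3 .
\end{equation}
The set $\Gamma$ spans $W^*$, because $F_P$ involves all $n$ variables. By
maximality of $\Sigma$, every nonempty subset of $\Gamma$ has cardinality less than
twice its rank in $W^*$.

Edmonds' theorem \cite{Ed} says that a finite family of vectors is a union of two
independent subfamilies if every subfamily has cardinality at most twice its rank.
It applies to $\Gamma$ in $W^*$, even after one element is repeated. This has two
consequences. First, each $p\in\Gamma$ is separated from the others by a product of
two elements of $W$, so
\begin{equation}\label{onto}
W\otimes W\to\CC^\Gamma\ \text{ is surjective.}
\end{equation}
Secondly, $\Gamma=B\sqcup T$, where $B$ is a basis of $W^*$ and $T$ is independent
in $W^*$, with $|T|\le m-3$.

Let $W_T=W\cap T^\perp$; it has dimension $\ge3$. Let $B'$ be the set of points of
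$B$ at which $W_T$ vanishes, and put
\[
\Phi=T\cup B',\qquad \Gamma'=B\setminus B',\qquad U=W\cap B'^\perp,\qquad
\nu=|\Gamma'| .
\]
Evaluation identifies $U$ with $\CC^{\Gamma'}$, and $\nu\ge3$ since $W_T\subset U$.

Fix a general $3$-dimensional subspace $W_3\subset W_T$, and a basis $v,w_1,w_2$ of
it with $v$ general. Then $v(p)\ne0$ for $p\in\Gamma'$. Complete it to a basis of
$W$ by elements $a_j$, each nonzero at no more than one point $p_j$ of $T$. Let
$\xi_j\in U^*$ be the evaluation at $p_j$, or $0$ if there is no such point. If
$x\in U$ and $\xi_j(x)=0$, then $a_jx$ vanishes on $\Phi$.

\subsection{Moving the pencil}
Choose the basis $\eta_1,\eta_2$ of $P$ so that neither form has a common zero with
$v$. Over $\KK=\CC(t_1,t_2)$ put
\[
\theta_i=\eta_i-t_iv,\qquad P_t=\gen{\theta_1,\theta_2},\qquad F_t=F_{P_t} .
\]
The cover $C\to\p^1$ defined by $P$ is simply branched, so it has no intermediate
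covers. Moreover $v/\eta_2$ is not a function of $\eta_1/\eta_2$, as $v\notin P$.
Hence $(\eta_1/v,\eta_2/v)$ maps $C$ birationally onto a curve $C_0$ of degree
$2g-2$ in the $t$-plane. Let $\OO_0\subset\KK$ be the local ring at the generic
point of $C_0$. \emph{Every nonzero polynomial in $t$ of degree less than $2g-2$ is
a unit of $\OO_0$.}

Define the symmetric form $\beta(x,y)=F_t(vxy)$ on $U_\KK$. It is nondegenerate,
since at $t=0$ it equals $\sum_{\Gamma'}v(p)x(p)y(p)$.

Call a quadric $q\in W\cdot V\subset\Sym^2V$ \emph{admissible} if it vanishes on
$\Phi$. Such a $q$ agrees on $\Gamma_0$ with $vx$ for some $x\in U$, so
$q-vx\in PR_1$ in $R_2$. All of $vV$ is admissible. Therefore the space
$N=(P+\CC v)R_1$ equals $vU\oplus PR_1$, and it contains every admissible quadric.

For $q\in N$ there is a unique $[q]\in U_\KK$ with
\[
q\equiv v[q]\pmod{P_tR_1};\qquad\text{thus }\beta([q],y)=F_t(qy)\text{ for }y\in U_\KK .
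\]
To construct it, write $q=vx_0+\eta_1x_1+\eta_2x_2$, so that
$q\equiv v(x_0+t_1x_1+t_2x_2)$. The representations of $q=0$ give $g-\nu$ vectors
$x_0+t_1x_1+t_2x_2$ which at $t=0$ span a complement of $U$ in $R_1$. We project to
$U_\KK$ along them. By Cramer's rule there is a polynomial $\Delta$ with
$\Delta(0)\neq0$ such that
\begin{equation}\label{cramer}
\deg\Delta\le g-\nu,\qquad \Delta[q]\text{ is a polynomial of degree }\le g-\nu+1 .
\end{equation}
In particular $[q]\in U\otimes\OO_0$. For $x\in R_1$ put $\bar x=[vx]$. Then
$\bar x=x$ for $x\in U$, and $[\eta_ix]=t_i\bar x$.

The next identity carries information from $P$ to the moving pencil.

\begin{lem}\label{l:star}
If $q_\alpha,q'_\alpha$ are admissible and $\sum q_\alpha q'_\alpha=0$ in
$\Sym^4V$, then $\sum\beta([q_\alpha],[q'_\alpha])=0$.
\end{lem}
\begin{proof}
Write $q=vx+\theta_1x_1+\theta_2x_2$ with $x_1,x_2$ independent of $t$, and
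similarly for $q'$. Then $\beta([q],[q'])=F_t(vxx')$. Expand the meromorphic form
$qq'/(v\theta_1\theta_2)$ and sum its residues at the zeros of $\theta_1$. The terms
with denominator $\theta_1$ alone contribute nothing, by the residue theorem. We
obtain
\[
\Res_{\theta_1=0}\frac{qq'}{v\theta_1\theta_2}
=\beta([q],[q'])+\Res_{\theta_1=0}\frac{\eta_2x_2x_2'}{v\theta_1}.
\]
The last term does not depend on $t_2$, and the left hand sides add up to zero. So
$\sum\beta([q_\alpha],[q'_\alpha])$ does not depend on $t_2$. By symmetry it does
not depend on $t_1$ either. At $t=0$ it equals
$\sum_{p\in\Gamma'}\sum_\alpha q_\alpha(p)q'_\alpha(p)/v(p)=0$.
\end{proof}

For $a\in W$ define a self-adjoint operator $M_a$ on $U_\KK$ by
$\beta(M_ax,y)=F_t(axy)$. Then $M_v=1$, and $M_ax=[ax]$ whenever $x\in U$ and $ax$
is admissible. For $w\in W_3$ and $x\in R_1$ we have $[wx]=M_w\bar x$, since
$F_t(wxy)=\beta([wy],\bar x)$.

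Put $X_i=M_{w_i}$ and $M_j=M_{a_j}$. Lemma~\ref{l:star}, applied to
$(ax)(by)-(ay)(bx)=0$, gives
\begin{equation}\label{comm}
\begin{aligned}
&[X_1,X_2]=0,\\
&\beta([X_i,M_j]x,y)=0&&\text{for }x,y\in\ker\xi_j,\\
&\beta([M_j,M_k]x,y)=0&&\text{for }x,y\in\ker\xi_j\cap\ker\xi_k .
\end{aligned}
\end{equation}

\subsection{Commuting operators}
Let $C'\subset\p^4$ be the image of $C$ under $W_3\oplus P$. Let $\mathcal L$ be the
sheaf on $\p^4$ with generators $R_1$ and linear relations
$\ker((W_3\oplus P)\otimes R_1\to R_2)$. It does not depend on the choice of
$v\in W_3$. Modulo $P$, the relations include the kernel of
$W_3\otimes R_1\to\CC^{\Gamma'}$. Since $\Gamma'$ is independent, the support of
$\mathcal L$ meets the plane $\eta_1=\eta_2=0$ only in the finite image of $\Gamma'$.
So this support has dimension $\le2$.

On the chart $v=1$ and over $\OO_0$, the map $x\mapsto\bar x$ identifies
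$\mathcal L$ with $U\otimes\OO_0$, where $w_i$ acts as $X_i$. Indeed $U$ generates
$\mathcal L$ over $\OO_0$ by \eqref{cramer}, and $U\otimes\OO_0$ satisfies all the
relations.

Let $\OO$ and $\Lambda$ be the stalks of $\OO_{\p^4}$ and $\mathcal L$ at the generic
point of $C'$. Then $\Lambda$ is torsion free over $\OO_0$. It is nonzero, because
restriction to $C$ gives a surjection
\[
\ev\colon\Lambda\to\CC(C),\qquad x\mapsto x/v .
\]
Hence $U_1=\Lambda\otimes\KK$ is nonzero. It is the sum of those primary components
of the $\KK[X_1,X_2]$-module $U_\KK$ which correspond to the surfaces
$S'\supset C'$ in the support of $\mathcal L$. Let $U_2$ be the sum of the other
components. The decomposition $U_\KK=U_1\oplus U_2$ is orthogonal. We denote by
$\Pi$ the projection to $U_1$; thus $\Lambda=\OO\cdot\Pi U\subset U_1$.

\begin{lem}\label{l:orb}
No Galois orbit of joint eigenvalues of $(X_1,X_2)$ on $U_1$ is collinear. Hence
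each orbit has at least three elements, and every nontrivial $\KK$-linear
combination of $1,X_1,X_2$ is invertible on $U_1$.
\end{lem}
\begin{proof}
An orbit is the section of a surface $S'\supset C'$ by the plane
$\theta_1=\theta_2=0$. Since $v$ is general in $W_3$, this is a general plane in a
general hyperplane of the pencil $P$. That hyperplane cuts $S'$ in a generically
reduced curve of degree $\deg S'\ge3$. The curve is not planar, since it contains a
hyperplane section of $C'$. In characteristic zero, the general plane section of a
nonplanar space curve of degree $\ge3$ is not collinear \cite[Theorem~2.1]{Hart}.
\end{proof}

Use $\beta$ to regard $\xi_j$ as a vector of $U_\KK$, and write $x\otimes y$ for the
operator $u\mapsto\beta(y,u)x$.

\begin{lem}\label{l:ops}
There are self-adjoint operators $\tilde M_j$ on $U_1$ and vectors
$\gamma_j\in U_1$ such that
\[
\Pi M_j=\tilde M_j\Pi+\gamma_j\otimes\xi_j .
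\]
The space $\ell_j=\gen{\gamma_j,\Pi\xi_j}$ has dimension $\le1$, and it is zero if
$\xi_j=0$. The $\tilde M_j$ commute with $X_1,X_2$ and with each other.
\end{lem}
\begin{proof}
Write $M=M_j$ and $\xi=\xi_j$. If $\xi=0$, then $M$ commutes with the $X_i$, and we
restrict it to $U_1$. Otherwise \eqref{comm} gives
$[X_i,M]=\zeta_i\otimes\xi-\xi\otimes\zeta_i$ for some vectors $\zeta_i$. The identity
$[X_1,[X_2,M]]=[X_2,[X_1,M]]$ then yields
\[
\zeta_2\cdot X_1\xi=\zeta_1\cdot X_2\xi\qquad\text{in }\Sym^2(U_\KK/\KK\xi).
\]

Suppose that $\xi,X_1\xi,X_2\xi$ are independent. By unique factorisation,
$\zeta_i\equiv\alpha X_i\xi$ modulo $\xi$ for one scalar $\alpha$. So
$M-\alpha\,\xi\otimes\xi$ commutes with the $X_i$. We let $\tilde M$ be its
restriction to $U_1$, and $\gamma=\alpha\Pi\xi$.

Suppose instead that $X\xi=0$ for a nontrivial combination $X$ of $1,X_1,X_2$. Then
$\Pi\xi=0$ by Lemma~\ref{l:orb}. So $\tilde M=\Pi M\Pi$ commutes with the $X_i$, and
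$Q=\Pi M(1-\Pi)$ satisfies $[X_i,Q]=\Pi\zeta_i\otimes\xi$. The submodule $XU_2$ is
orthogonal to $\xi$, so $Q\colon XU_2\to U_1$ is $\KK[X_1,X_2]$-linear. It is
therefore zero, the two modules having disjoint supports. Thus $XQ=[X,Q]$ has the
form $\zeta\otimes\xi$ with $\zeta\in U_1$. Since $X$ is invertible on $U_1$, we get
$Q=\gamma\otimes\xi$.

It remains to show that $[\tilde M_j,\tilde M_k]=0$. Taking adjoints gives
$M_j\Pi=\tilde M_j\Pi+\xi_j\otimes\gamma_j$. So if $x\in U_1$ is orthogonal to
$\ell_j$, then $M_jx=\tilde M_jx$ and $\xi_j(x)=0$. By \eqref{comm}, the skew form
of $[\tilde M_j,\tilde M_k]$ vanishes on a subspace of $U_1$ of codimension $\le2$.
Its rank is therefore at most $4$. On the other hand, over $\bar\KK$ this form is an
orthogonal sum over the joint generalised eigenspaces of $X_1,X_2$. Conjugate
summands have the same even rank. By Lemma~\ref{l:orb}, the total rank is $0$ or at
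least $6$.
\end{proof}

Set $\tilde M_{a_j}=\tilde M_j$, and $\tilde M_w=M_w|_{U_1}$ for $w\in W_3$. This
defines $\tilde M_a$ for all $a\in W$ by linearity. Let
$I=\ker(W\otimes V\to\CC^\Gamma)$. If $\sum a\otimes x_a\in I$, where $a$ runs over
our basis of $W$, then $\sum ax_a$ vanishes on $\Gamma_0$. So there are
$y_1,y_2\in R_1$ with
\begin{equation}\label{rel}
\sum ax_a=\eta_1y_1+\eta_2y_2\quad\text{in }R_2 .
\end{equation}

\begin{lem}\label{l:rel}
In this situation $\sum\tilde M_a\Pi\bar x_a=t_1\Pi\bar y_1+t_2\Pi\bar y_2$.
\end{lem}
\begin{proof}
Put $q=\sum ax_a$. We must show that $e=\Pi[q]-\sum\tilde M_a\Pi\bar x_a$ vanishes.
Let $J$ be the set of $j$ with $x_{a_j}\ne0$ and $\xi_j\ne0$, and suppose first that
$|J|\le2$. Take $w\in W_3$, and $y\in U$ killed by the $\xi_j$ with $j\in J$.
Lemma~\ref{l:star} applies to $q\cdot(wy)=\sum(ay)(wx_a)$ and gives
\[
M_w[q]-\sum M_aM_w\bar x_a\in\gen{\xi_j: j\in J}.
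\]
Applying $\Pi$, we find $M_we\in\sum_{j\in J}\ell_j$. This space has dimension
$\le2$, so a nontrivial combination of $1,X_1,X_2$ kills $e$. By Lemma~\ref{l:orb},
$e=0$.

We now check that the elements with $|J|\le2$ span $I$. Since $W_3$ vanishes on
$\Phi$ and $v\otimes U$ maps onto $\CC^{\Gamma'}$, it suffices to do so for the kernel
of $\bigoplus_ja_j\otimes V\to\CC^\Phi$. Let $\Phi_j\subset B'\cup\{p_j\}$ be the
support of $a_j$ in $\Phi$. As $B'$ is independent, the image of $a_j\otimes V$ has
codimension $\le1$ in $\CC^{\Phi_j}$, and it is all of $\CC^{\Phi_j}$ if $\xi_j\ne0$.
So $a_j\otimes V$ has a basis whose images have at most two nonzero coordinates,
and at most one if $\xi_j\ne0$.

The kernel is spanned by the minimal linear dependences among all these images. A
minimal dependence among $c\ge2$ vectors involves at least $c-1$ coordinates, each
of them in at least two vectors. Hence at most two of its vectors have a single
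nonzero coordinate, and $|J|\le2$.
\end{proof}

\subsection{The surface}
Put $\hat W=W\oplus P$.

\begin{lem}\label{l:S}
There is an integral surface $S\supset C$ which $\hat W$ maps birationally, and on
which all the relations \eqref{rel} hold.
\end{lem}
\begin{proof}
We first show that $\Pi(\ker\xi_j)$ generates $\Lambda$ over $\OO$, where the kernel
is taken in $U$. The fibre $\Lambda\otimes\CC(C)$ is a quotient of $U\otimes\CC(C)$.
If the claim fails, then by Nakayama's lemma $\xi_j$ is nonzero and factors through
this fibre. This means that $\xi_j(X_ix)=(w_i/v)\xi_j(x)$ along $C_0$, for all
$x\in U$. For $x\in\ker\xi_j$, the polynomial $\Delta\,\xi_j(X_ix)$ then vanishes on
$C_0$, so it is zero by \eqref{cramer}. Thus $\xi_j$ is a joint eigenvector of
$X_1,X_2$, with eigenvalues in $\OO_0$ which reduce to $w_i/v$. This gives a surface
$S'\supset C'$ whose orbit is a single point, contradicting Lemma~\ref{l:orb}.

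For $x\in\ker\xi_j$ we have $\tilde M_j\Pi x=\Pi[a_jx]\in\Lambda$, and $\ev$ maps
this element to $a_jx/v^2$. Hence $\tilde M_j$ preserves $\Lambda$, and it induces
multiplication by $a_j/v$ on $\CC(C)$. Let $\mathcal B$ be the commutative
$\OO$-algebra of endomorphisms of $\Lambda$ generated by the $\tilde M_j$.

Next we show that $\Lambda=\mathcal B\cdot\Pi v$. Lemma~\ref{l:rel}, applied to
$a\otimes v-v\otimes a$, gives $\Pi\bar a=\tilde M_a\Pi v$ for $a\in W$. Also
$\bar\eta_i=t_iv$. So $\Lambda/\mathcal B\Pi v$ is generated by the image of the
$\rho$-dimensional space $R_1/\hat W$. By \eqref{onto}, each $v\otimes x$ with
$x\in V$ is congruent modulo $I$ to an element of $W\otimes W$. Hence, by
Lemma~\ref{l:rel}, these $\rho$ generators are killed by a matrix
$1-t_1A_1-t_2A_2$ with $A_1,A_2$ constant. Its determinant is a nonzero polynomial
of degree $\le\rho<2g-2$, hence a unit. So the quotient vanishes.

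We may therefore identify $\Lambda$ with $\mathcal B$, and $\ev$ becomes a ring
homomorphism. Let $\mathfrak p$ be a minimal prime contained in its kernel. Since
$\mathcal B$ is torsion free over $\OO_0$, the fraction field of
$\mathcal B/\mathfrak p$ is a finite extension of $\KK$. The map
$R_1\to\mathcal B/\mathfrak p$, $x\mapsto\Pi\bar x$, sends $v$ to $1$, and the image
of $\hat W$ generates this field. So the image of $R_1$ generates the affine ring of
an integral surface $S\subset\p^{g-1}$, which $\hat W$ maps birationally. The
surface contains $C$, as $\ev$ shows, and \eqref{rel} holds on it by
Lemma~\ref{l:rel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lift}]
We take products in the homogeneous coordinate ring of $S$. By Lemma~\ref{l:S} and
\eqref{onto},
\begin{equation}\label{two}
\dim\hat WR_1\le 2g-1+|\Gamma|,\qquad \hat WR_1=\hat W^2+PR_1 .
\end{equation}
By semicontinuity, the equality remains true if $P$ is replaced by a general pencil
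$P'=\gen{\eta_1',\eta_2'}\subset\hat W$. Use the notation of Lemma~\ref{l:surf}, with
$D$ cut by $\eta_1'$, and put $\delta=H'^2=d-\tau$.

The system $\hat W$ maps $D$ birationally to a nondegenerate curve of degree
$\delta$ in $\p^m$. The $\delta$ moving zeros of $\eta_2'$ on $D$ impose at least
$\min(\delta,2m-1)$ conditions on $\hat W^2$. The space $P'R_1$, of dimension
$2g-1$, vanishes at these points. So \eqref{two} gives
$\min(\delta,2m-1)\le|\Gamma|$, and \eqref{count} gives $\delta\le|\Gamma|$.

Now take products on $D$. By induction,
$\hat W^iR_1=\hat W^{i+1}+(\eta_2')^iR_1$ for all $i\ge1$. Hence for large $i$
\[
\dim\hat W^iR_1\le\dim\hat W^{i+1}+\rho=\dim\hat W^i+\delta+\rho .
\]
A general $x\in R_1$ has $d$ distinct zeros on $D$. They lie off $E$ and have
distinct images in $\p^m$. For large $i$, evaluation at these zeros maps
$\hat W^iR_1$ onto $\CC^d$ and kills $\hat W^ix$. Thus
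$\dim\hat W^iR_1\ge\dim\hat W^i+d$, and so $\tau=d-\delta\le\rho$.

Altogether $d+\tau=\delta+2\tau\le|\Gamma|+2\rho\le r\le 2n-3$. By
Lemma~\ref{l:surf}, $S$ is rational of degree at most $r$.
\end{proof}

\subsection{Theorems B and C}

\begin{proof}[Proof of Theorems B and C]
The upper bounds are Proposition~\ref{p:up} and Lemma~\ref{l:IR}.

For $5\le k\le(g+3)/2$, the $k$-gonal locus is irreducible of dimension
$\min(2g+2k-5,\,3g-3)$, and its general member has gonality $k$ \cite{AC}. That
member has no irrational pencil, since the curves which have one depend on at most
$2g-2$ moduli \cite{Lan}.

Suppose that the general member has $\ap(C)\le2g-7$. By Proposition~\ref{p:lift} it
lies on a rational surface of degree $d\le2g-7$. By Proposition~\ref{p:mod} the
locus has dimension at most $2g+4$, and at most $17$ if $g=7$. But its dimension is
at least $2g+5$ if $g\ge8$, and it is $18$ if $g=7$. Hence $\ap(C)\ge2g-6$.

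If $k\ge6$ and $g\ge10$, the locus has dimension at least $2g+7$. A surface of
degree $\le2g-5$ through its general member would be rational by
Lemma~\ref{l:surf}, and Proposition~\ref{p:mod} would bound the dimension by
$2g+6$. This proves the last assertion of Theorem~C.

Finally let $C$ be any pentagonal curve without irrational pencils, and let $\sigma$
be the least degree of an integral surface containing it. Then $\sigma\le2g-6$ by
Proposition~\ref{p:up}, and $\ap(C)\le\sigma$ by Lemmas \ref{l:surf} and
\ref{l:adj}. If $\ap(C)<\sigma$, then $\ap(C)\le2g-7$, and Proposition~\ref{p:lift}
gives a surface of degree less than $\sigma$ through $C$. So $\ap(C)=\sigma$.
\end{proof}

\end{document}
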